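\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{note}[definition]{Note}

\def\I{\mathbb I}
\def\F{\mathbb F}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\g}{\mathfrak g}
\newenvironment{pf}{\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{\bf Finite-dimensional irreducible modules\\
for the tetrahedron algebra;\\ a short direct classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Terwilliger described the finite-dimensional irreducible modules for the tetrahedron Lie algebra $\boxtimes$ as tensor products of evaluation modules, and asked for a short direct proof of this classification. In this paper we give such a proof, using only the defining relations and textbook Lie theory. The main step is an eigenvector argument that produces a three-dimensional ideal in any finite-dimensional simple quotient of $\boxtimes$.

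\bigskip
\noindent
{\bf Keywords}. Tetrahedron Lie algebra, three-point loop algebra, evaluation module, Drinfel'd polynomial.
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}.
Primary: 17B10. Secondary: 17B65.
\end{abstract}

\section{Introduction}

The tetrahedron algebra $\boxtimes$ was introduced by Hartwig and Terwilliger \cite{HT}. It has a generator for each oriented edge of a tetrahedron, and the generators around a face satisfy the relations of $\slt$. In \cite[Theorem 15.2]{IT} Ito and Terwilliger factor each nontrivial finite-dimensional irreducible $\boxtimes$-module into evaluation modules, show that the factors are unique, and determine which products are irreducible. Their results on general irreducible modules, including the parametrization by Drinfel'd polynomials, rest on this theorem. In \cite[Problem 20.5]{IT} they ask for a short direct proof of it.

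We know of two earlier proofs. The one in \cite{IT} passes to the Onsager algebra by a theorem of Hartwig \cite{Ha}, whose proof uses flags and tridiagonal pairs. It then quotes the classification of the Onsager modules by Davies \cite{Da1}, \cite{Da2} and Date and Roan \cite{DR}. The other proof starts from the isomorphism
\[
\boxtimes\;\cong\;\slt\otimes\F[t,t^{-1},(t-1)^{-1}]
\]
of \cite[Theorem 11.5]{HT}, and applies the representation theory of current algebras; see Neher, Savage and Senesi \cite{NSS}, and also \cite{CFK}, \cite{La}. Elduque \cite{E} used the same isomorphism to find the ideals of $\boxtimes$. This second route is short once the isomorphism is granted. However the isomorphism is the main theorem of \cite{HT}. Its proof needs the presentation theorem for the Onsager algebra, followed by an inductive calculation of the brackets between three Onsager subalgebras.

\medskip
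\noindent
In this paper we bypass both the Onsager algebra and the loop algebra, and we never determine the structure of $\boxtimes$ itself. The argument runs as follows. Let $\g$ be a finite-dimensional simple quotient of $\boxtimes$. Two faces of the tetrahedron give two actions of $\slt$ on $\g$. We write down a nonzero subspace of $\g$, and check in a few lines that it is preserved by a certain operator. An eigenvector of this operator generates the same three-dimensional space under both actions. That space is an ideal, so $\g\cong\slt$, and the quotient map is then seen to be an evaluation homomorphism. The classification follows, and from it we recover the formulas of \cite{IT} for the shape polynomial and the Drinfel'd polynomial.

\medskip
\noindent
The eigenvector argument, in Proposition \ref{prop:three}, is new as far as we know. The surrounding ideas have the following sources. The relations in Section 2 appear in \cite[Sections 3, 5]{HT}. The description of an evaluation homomorphism by four lines is in \cite[Proposition 14.8]{IT}, and the homomorphisms $\boxtimes\to\slt$ were determined in \cite[Sections 4, 5]{IT}. Lemma \ref{lem:twofaces} is related to \cite[Lemma 6.1]{Ha}; we prove it by Chevalley's device of replacing a subspace by its top exterior power \cite[Section 11]{Hu2}. The reduction from irreducible modules to simple quotients is standard, and is used in \cite{La}, \cite{NSS}. We quote without proof only the three textbook facts listed in Section 2.

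\section{The tetrahedron algebra and its faces}

In this section we fix our notation, and collect the relations that hold on two adjacent faces.

\medskip
\noindent
We work over an algebraically closed field $\F$ of characteristic zero. The Lie algebra $\slt$ acts on $\F^2$ and has the basis
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Write $V_d$ for the $d$th symmetric power of $\F^2$, and $\slt^{(N)}$ for the direct sum of $N$ copies of $\slt$. On $V_d$ the eigenvalues of $h$ are $d,d-2,\ldots,-d$, each with multiplicity one. We will use the following facts.

\begin{itemize}
\item[(A)] Each $V_d$ is irreducible, and a finite-dimensional $\slt$-module is a direct sum of modules isomorphic to various $V_d$ \cite[Sections 6.3, 7.2]{Hu}.
\item[(B)] If $V$ has finite dimension, then a nonzero Lie subalgebra of $\mathfrak{sl}(V)$ that acts irreducibly on $V$ is a direct sum of simple ideals \cite[Sections 5.2, 19.1]{Hu}.
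\item[(C)] Up to isomorphism, the finite-dimensional irreducible $\slt^{(N)}$-modules are the products $V_{d_1}\otimes\cdots\otimes V_{d_N}$ $(d_j\geq0)$, with the $j$th summand acting on the $j$th factor; see for instance \cite[Proposition 1.1]{NSS}.
\end{itemize}

\begin{definition}\label{def:tet}\rm
\cite[Definition 1.1]{HT} Put $\I=\{0,1,2,3\}$. The {\it tetrahedron algebra} $\boxtimes$ is the Lie algebra presented by generators $x_{ij}$ $(i,j\in\I,\ i\neq j)$ and relations
\begin{align}
x_{ij}+x_{ji}&=0,\label{eq:r1}\\
[x_{ij},x_{jk}]&=2x_{ij}+2x_{jk},\label{eq:r2}\\
[x_{ij},[x_{ij},[x_{ij},x_{k\ell}]]]&=4[x_{ij},x_{k\ell}],\label{eq:r3}
\end{align}
in which different letters stand for different elements of $\I$.
\end{definition}

\begin{lemma}\label{lem:face}
Each triple of distinct indices $i,j,k$ gives a homomorphism $\slt\to\boxtimes$ with
\[
h\mapsto x_{ij},\qquad e\mapsto\frac{x_{ij}+x_{jk}}2,\qquad f\mapsto\frac{x_{ji}+x_{ik}}2 .
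\]
Its image is the span of $x_{ij},x_{jk},x_{ki}$.
\end{lemma}
\begin{pf}
Order the basis $h,\ 2e-h,\ -2f-h$ cyclically. Consecutive elements $u,v$ satisfy $[u,v]=2u+2v$. By (\ref{eq:r2}) we may send this basis to $x_{ij},x_{jk},x_{ki}$.
\end{pf}

\noindent
We call this homomorphism, and also its image, the {\it face} $ijk$. Our calculations involve the faces $312$ and $310$. They send $e,f,h$ to $E,F,H$ and $E^*,F^*,H$ respectively, where $H=x_{31}$ and
\[
E=\frac{x_{31}+x_{12}}2,\quad
F=\frac{x_{13}+x_{32}}2,\quad
E^*=\frac{x_{31}+x_{10}}2,\quad
F^*=\frac{x_{13}+x_{30}}2 .
\]
Every generator other than $x_{02},x_{20}$ lies in one of these two faces.

\begin{lemma}\label{lem:comm}
We have $[E,E^*]=0$ and $[F,F^*]=0$.
\end{lemma}
\begin{pf}
By (\ref{eq:r1}) and (\ref{eq:r2}),
\begin{align*}
4[E,E^*]&=[x_{31},x_{10}]-[x_{31},x_{12}]-[x_{21},x_{10}]\\
&=2(x_{31}+x_{10})-2(x_{31}+x_{12})-2(x_{21}+x_{10})=0.
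\end{align*}
For the second equation exchange the indices $1$ and $3$.
\end{pf}

\section{Evaluation modules for $\boxtimes$}

In this section we construct the evaluation modules. For $a\in\F$ consider the lines
\begin{equation}\label{eq:lines}
L_0=\F\binom1a,\qquad L_1=\F\binom10,\qquad L_2=\F\binom11,\qquad L_3=\F\binom01
\end{equation}
in $\F^2$. They are distinct exactly when $a\neq0,1$.

\begin{lemma}\label{lem:ev}
For $a\neq0,1$ there is a homomorphism $EV_a:\boxtimes\to\slt$ such that $EV_a(x_{ij})$ acts as $-1$ on $L_i$ and as $1$ on $L_j$. It sends
\begin{equation}\label{eq:ev}
H\mapsto h,\qquad E\mapsto e,\qquad F\mapsto f,\qquad E^*\mapsto a^{-1}e,\qquad F^*\mapsto af.
\end{equation}
\end{lemma}
\begin{pf}
Let $X_{ij}$ be the proposed image of $x_{ij}$. Relation (\ref{eq:r1}) is clear. Take a basis of $\F^2$ with first vector in $L_j$ and second vector in $L_i$. In this basis $X_{ij}$ has matrix $h$. The map $X_{ij}+X_{jk}$ kills $L_j$ and has trace zero, so its matrix is a multiple of $e$. Now (\ref{eq:r2}) follows from $[h,e]=2e$, and (\ref{eq:r3}) follows from $({\rm ad}\,h)^3=4\,{\rm ad}\,h$. Finally, from (\ref{eq:lines}) we read off $X_{31}=h$ and
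\[
X_{12}=2e-h,\quad X_{32}=2f+h,\quad X_{10}=2a^{-1}e-h,\quad X_{30}=2af+h,
\]
which gives (\ref{eq:ev}).
\end{pf}

\begin{definition}\rm
For $d\geq1$ and $a\in\F\backslash\{0,1\}$, the {\it evaluation module} $V_d(a)$ is the pullback of $V_d$ along $EV_a$.
\end{definition}

\noindent
The matrices $X_{ij}$ are those of \cite[Example 5.8]{IT}, so $EV_a$ and $V_d(a)$ have the same meaning here as in \cite{IT}.

\begin{lemma}\label{lem:onto}
If $a_1,\ldots,a_N\in\F\backslash\{0,1\}$ are distinct, then the homomorphism $(EV_{a_1},\ldots,EV_{a_N}):\boxtimes\to\slt^{(N)}$ is surjective.
\end{lemma}
\begin{pf}
The element $({\rm ad}\,[E,F^*])^nE$ is sent to $2^n(a_1^ne,\ldots,a_N^ne)$ for $n\geq 0$. Since a Vandermonde matrix with distinct nodes is invertible, the image contains the element $e$ of each summand. Bracketing with the image of $F$ gives the rest of that summand.
\end{pf}

\section{The simple quotients of $\boxtimes$; preliminaries}

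In this section we give two lemmas for recognizing submodules. Observe that in an $\slt$-module, $hc=0$ implies $efc=fec$. We will use this without further comment.

\begin{lemma}\label{lem:zero}
Let $c$ be a vector in a finite-dimensional $\slt$-module, with $hc=0$.
\begin{enumerate}
\item If one of $ec$, $fc$ is zero, then so is the other.
\item If $efc=2c$, then $e^2c=f^2c=0$. Consequently $ec,\,c,\,fc$ span a submodule.
\end{enumerate}
\end{lemma}
\begin{pf}
By (A) it suffices to prove the asserted equations for $0\neq c\in V_d$. Then $d=2m$ is even and $efc=m(m+1)c$. So $m=0$ in (i) and $m=1$ in (ii), and the equations follow.
\end{pf}

\begin{lemma}\label{lem:twofaces}
Let $M$ be a finite-dimensional $\boxtimes$-module. A subspace $W\subseteq M$ that is invariant under the faces $312$ and $310$ is a submodule.
\end{lemma}
\begin{pf}
We must show that $x_{20}W\subseteq W$, and we may assume $W\neq0$. Let $\omega\in\bigwedge^{\dim W}M$ be the wedge product of a basis of $W$. Since $\slt=[\slt,\slt]$, the elements of the two faces have trace zero on $W$, so they kill $\omega$. In particular $x_{01}\omega=x_{12}\omega=0$. By Lemma \ref{lem:zero}(i) for the face $012$, we get $x_{20}\omega=0$. For $w\in W$ we now have
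\[
0=x_{20}(w\wedge\omega)=(x_{20}w)\wedge\omega,
\]
and therefore $x_{20}w\in W$.
\end{pf}

\section{The simple quotients of $\boxtimes$}

In this section we carry out the main step. Let $\g$ be a finite-dimensional simple Lie algebra (in particular, nonabelian), and let $\pi:\boxtimes\to\g$ be a surjective homomorphism. We view $\g$ as a $\boxtimes$-module by $\xi u=[\pi(\xi),u]$. Its submodules are its ideals, namely $0$ and $\g$.

Note that $\pi(H)\neq0$. Otherwise $\pi$ would vanish on the faces $312$ and $310$, since $\slt$ is simple, and $\g$ would be spanned by $\pi(x_{02})$.

\begin{proposition}\label{prop:three}
The Lie algebra $\g$ has dimension $3$.
\end{proposition}
\begin{pf}
Let $C$ be the subspace of all $c\in\g$ such that
\begin{equation}\label{eq:C}
Hc=0,\qquad EFc=E^*F^*c=2c,\qquad EF^*c=F^*Ec.
\end{equation}
The element $c=\pi(H)$ satisfies these equations, the two sides of the last one being $2\pi([E,F^*])$. So $C\neq0$.

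We claim that $C$ is invariant under $EF^*$. Given $c\in C$, put
\[
b=\tfrac12EF^*c=\tfrac12F^*Ec .
\]
Then $Hb=0$. By Lemma \ref{lem:comm},
\begin{equation}\label{eq:shift}
E^*b=\tfrac12E(E^*F^*c)=Ec,\qquad\quad Fb=\tfrac12F^*(FEc)=F^*c .
\end{equation}
Applying $F^*$ to the first equation and $E$ to the second, we obtain $F^*E^*b=2b$ and $EFb=2b$. To get $b\in C$, it remains to show that
\[
w=EF^*b-F^*Eb
\]
is zero. We have $Hw=0$. By Lemma \ref{lem:comm} and the equations for $b$ just obtained,
\begin{align*}
E^*w&=E(E^*F^*b)-(F^*E^*+H)Eb=-F^*E(E^*b)=-F^*E^2c,\\
Fw&=(EF-H)F^*b-F^*(FEb)=EF^*(Fb)=E(F^*)^2c.
\end{align*}
Both right-hand sides vanish by Lemma \ref{lem:zero}(ii). By Lemma \ref{lem:zero}(i) the faces $310$ and $312$ kill $w$, so $\F w$ is an ideal by Lemma \ref{lem:twofaces}. Since $\g$ is simple, $w=0$. This proves the claim.

As $\F$ is algebraically closed, we may now choose $0\neq c\in C$ so that $b=ac$ for some $a\in\F$. Then (\ref{eq:shift}) reads
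\[
Ec=aE^*c,\qquad\qquad F^*c=aFc .
\]
Since $FEc=EFc=2c$, the vectors $Ec$ and $Fc$ are nonzero, and so $a\neq0$. Therefore $Ec,\,c,\,Fc$ and $E^*c,\,c,\,F^*c$ span the same subspace $W$. It has dimension $3$, since $H$ has the eigenvalues $2,0,-2$ on it. By Lemma \ref{lem:zero}(ii) both faces leave $W$ invariant, so $W$ is an ideal by Lemma \ref{lem:twofaces}. Hence $\g=W$.
\end{pf}

\begin{note}\rm
Under the isomorphism of \cite{HT}, the operator $\frac12EF^*$ sends $h\otimes p(t)$ to $h\otimes tp(t)$. This explains the choice of operator, but plays no part in the proof.
\end{note}

\begin{corollary}\label{cor:simple}
We can identify $\g$ with $\slt$ in such a way that $\pi=EV_a$ for some $a\in\F\backslash\{0,1\}$.
\end{corollary}
\begin{pf}
The face $312$ followed by $\pi$ is a nonzero homomorphism $\slt\to\g$, and hence an isomorphism by Proposition \ref{prop:three}. Use it to identify $\g$ with $\slt$, so that $\pi$ sends $E,F,H$ to $e,f,h$. The relations of the face $310$ then force $\pi(F^*)=af$ and $\pi(E^*)=a^{-1}e$ for some $a\neq0$. Thus $\pi$ satisfies (\ref{eq:ev}).

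It remains to treat $x_{02}$ and to exclude $a=1$. Let $\boxtimes$ act on $\F^2$ through $\pi$, and define $L_0,L_2$ by (\ref{eq:lines}). The elements $x_{30},x_{32}$ act as $2af+h$ and $2f+h$. So for $\{j,k\}=\{0,2\}$, the element $x_{3j}$ has eigenvalues $\pm1$ and acts as $1$ on $L_j$. By (\ref{eq:r2}) the element $x_{3j}+x_{jk}$ raises eigenvalues of $x_{3j}$ by $2$, so it kills $L_j$. Hence $x_{jk}$ acts as $-1$ on $L_j$. In other words, $x_{02}$ acts as $-1$ on $L_0$ and as $1$ on $L_2$. It follows that $L_0\neq L_2$, so $a\neq1$ and $\pi=EV_a$.
\end{pf}

\section{Finite-dimensional irreducible $\boxtimes$-modules; the classification}

In this section we prove \cite[Theorem 15.2]{IT}. Each generator lies in a face, so $\boxtimes$ acts with trace zero on every finite-dimensional module. In particular it acts as zero on a module of dimension one; such a module is called {\it trivial}.

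\begin{theorem}\label{thm:main}
Consider the $\boxtimes$-modules
\begin{equation}\label{eq:prod}
V_{d_1}(a_1)\otimes V_{d_2}(a_2)\otimes\cdots\otimes V_{d_N}(a_N),
\end{equation}
where $N\geq1$, $d_j\geq1$ and $a_j\in\F\backslash\{0,1\}$.
\begin{enumerate}
\item A finite-dimensional irreducible $\boxtimes$-module is either trivial or isomorphic to a module (\ref{eq:prod}).
\item The module (\ref{eq:prod}) is irreducible exactly when no two of the $a_j$ are equal.
\item Two modules (\ref{eq:prod}), irreducible or not, are isomorphic exactly when their lists of pairs $(d_j,a_j)$ agree up to order.
\end{enumerate}
\end{theorem}
\begin{pf}
(i) Let $V$ be such a module and assume it is nontrivial. By (B) the image of $\boxtimes$ in $\mathfrak{sl}(V)$ is a direct sum of simple ideals $\g_1,\ldots,\g_N$. By Corollary \ref{cor:simple} we may identify each $\g_j$ with $\slt$ so that the map $\boxtimes\to\g_j$ is some $EV_{a_j}$. By (C) the module $V$ has the form (\ref{eq:prod}). Here $d_j\geq1$ because $\g_j$ acts faithfully.

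(ii) If the $a_j$ are distinct, the module is irreducible by Lemma \ref{lem:onto} and (C). Suppose $a_i=a_j$ with $i\neq j$. The product of these two factors is a pullback of the $\slt$-module $V_{d_i}\otimes V_{d_j}$. The latter is reducible by (A), since its largest $h$-eigenvalue is $d_i+d_j$ and its dimension exceeds $d_i+d_j+1$. Tensoring a proper nonzero submodule with the remaining factors shows that (\ref{eq:prod}) is reducible.

(iii) Reordering the factors gives an isomorphic module. Conversely, suppose two products are isomorphic, and let $b_1,\ldots,b_m$ be the distinct parameters that occur in either one. Each product is the pullback of an $\slt^{(m)}$-module, in which the $r$th summand acts on the factors with parameter $b_r$. By Lemma \ref{lem:onto} these two $\slt^{(m)}$-modules are isomorphic. Take the element $h$ of the $r$th summand, and list the multiplicities of its eigenvalues on (\ref{eq:prod}), starting from the largest eigenvalue. They are proportional to the coefficients of
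\[
\prod_{j:\ a_j=b_r}(1+\lambda+\cdots+\lambda^{d_j}).
\]
So the two products give the same polynomial. This polynomial determines the $d_j$ occurring in it. Indeed, if it is not $1$, then the largest $d_j+1$ is the largest order of a root of unity among its roots; now divide by the corresponding factor and repeat.
\end{pf}

\begin{note}\rm
We checked the Dolan--Grady relations (\ref{eq:r3}) for $EV_a$, but never used them. So Theorem \ref{thm:main} also holds for the Lie algebra presented by (\ref{eq:r1}), (\ref{eq:r2}) alone.
\end{note}

\section{Finite-dimensional irreducible $\boxtimes$-modules; the shape and Drinfel'd polynomials}

In this section we restate the classification in terms of polynomials, as in \cite[Sections 16, 17]{IT}. Let $V$ be a finite-dimensional irreducible $\boxtimes$-module. Write it in the form (\ref{eq:prod}), allowing $N=0$ for the trivial module, and put $d=d_1+\cdots+d_N$.

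Under an evaluation homomorphism, each generator of $\boxtimes$ is sent to a conjugate of $h$. So each generator is diagonalizable on $V$, and the multiplicity $\rho_n$ of its eigenvalue $d-2n$ is given by
\[
\sum_{n=0}^d\rho_n\lambda^n=\prod_{j=1}^N(1+\lambda+\cdots+\lambda^{d_j}).
\]
This is the {\it shape polynomial} of $V$. In particular the eigenspace of $H$ for the eigenvalue $d$ is spanned by a single vector $v$.

\begin{definition}\rm
\cite[Definitions 17.2, 17.3]{IT} Define scalars $\vartheta_n$ by $E^n(F^*)^nv=\vartheta_nv$. The {\it Drinfel'd polynomial} of $V$ is
\[
P_V=\sum_{n\geq0}\frac{\vartheta_n(-\lambda)^n}{(n!)^2}.
\]
(Our $E$, $F^*$ are called $e^-$, $e^+$ in \cite{IT}.)
\end{definition}

\begin{corollary}
We have $P_V=\prod_{j=1}^N(1-a_j\lambda)^{d_j}$. Moreover $V\mapsto P_V$ is a bijection from the finite-dimensional irreducible $\boxtimes$-modules, taken up to isomorphism, onto the polynomials $P\in\F[\lambda]$ with $P(0)=1$ and $P(1)\neq0$.
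\end{corollary}
\begin{pf}
For $\lambda\in\F$, decompose $\exp(-\lambda E)\exp(F^*)v$ along the eigenspaces of $H$. The component in $\F v$ is $P_V(\lambda)v$. The exponentials act factor by factor on tensor products and symmetric powers, and on $\F^2$ we have
\[
\exp(-\lambda e)\exp(af)\binom10=\binom{1-a\lambda}{a}.
\]
This gives the formula for $P_V$. The polynomials with $P(0)=1$ and $P(1)\neq0$ are exactly the products $\prod_j(1-a_j\lambda)^{d_j}$ with $d_j\geq1$ and distinct $a_j\neq0,1$, and such a factorization is unique up to order. The bijection now follows from Theorem \ref{thm:main}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{CFK}
V.~Chari, G.~Fourier and T.~Khandai.
A categorical approach to Weyl modules.
{\it Transform. Groups} 15 (2010) 517--549.

\bibitem{DR}
E.~Date and S.~S.~Roan.
The structure of quotients of the Onsager algebra by closed ideals.
{\it J. Phys. A} 33 (2000) 3275--3296; arXiv:math/9911018.

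\bibitem{Da1}
B.~Davies.
Onsager's algebra and superintegrability.
{\it J. Phys. A} 23 (1990) 2245--2261.

\bibitem{Da2}
B.~Davies.
Onsager's algebra and the Dolan--Grady condition in the non-self-dual case.
{\it J. Math. Phys.} 32 (1991) 2945--2950.

\bibitem{E}
A.~Elduque.
The $S_4$-action on the tetrahedron algebra.
arXiv:math/0604218.

\bibitem{Ha}
B.~Hartwig.
The tetrahedron algebra and its finite-dimensional irreducible modules.
{\it Linear Algebra Appl.} 422 (2007) 219--235; arXiv:math/0606197.

\bibitem{HT}
B.~Hartwig and P.~Terwilliger.
The tetrahedron algebra, the Onsager algebra, and the $\slt$ loop algebra.
{\it J. Algebra} 308 (2007) 840--863; arXiv:math-ph/0511004.

\bibitem{Hu}
J.~E.~Humphreys.
{\it Introduction to Lie Algebras and Representation Theory}.
Springer, New York, 1972.

\bibitem{Hu2}
J.~E.~Humphreys.
{\it Linear Algebraic Groups}.
Springer, New York, 1975.

\bibitem{IT}
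T.~Ito and P.~Terwilliger.
Finite-dimensional irreducible modules for the three-point $\slt$ loop algebra.
arXiv:0707.2313.

\bibitem{La}
M.~Lau.
Representations of twisted current algebras.
arXiv:1308.4188.

\bibitem{NSS}
E.~Neher, A.~Savage and P.~Senesi.
Irreducible finite-dimensional representations of equivariant map algebras.
{\it Trans. Amer. Math. Soc.} 364 (2012) 2619--2646; arXiv:0906.5189.

\end{thebibliography}

\end{document}
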